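\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newcommand\GL{{\operatorname{GL}}}
\newcommand\Sp{{\operatorname{Sp}}}
\newcommand\wt{\operatorname{wt}}
\newcommand\pos{\operatorname{pos}}
\newcommand\vmin{v_{\operatorname{min}}}
\newcommand\z{{\mathbf{z}}}
\newcommand\s{{\mathbf{s}}}
\newcommand\x{{\mathbf{x}}}
\newcommand\y{{\mathbf{y}}}
\newcommand\HT{H^*_{\hat T}}

\title{Matrix coefficients of intertwining operators of Gindikin--Karpelevich type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\sigma(u,v,w)$ be the matrix coefficient, introduced by Bump and Chetard,
of the intertwining operator $\mathcal{A}_v$ on the Iwahori fixed vectors of an
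unramified principal series representation. They proved that it vanishes unless
$v\geqslant\vmin(u,w)$, and that at $v=\vmin$ it is essentially the Poincar\'e
polynomial of a Bruhat interval. They asked for which larger $v$ it equals this
polynomial times a product of Gindikin--Karpelevich factors. We answer this for
every split reductive group and every residue field. The product formula holds
if and only if the number of $t\leqslant w$ with $tv\geqslant u$ is the same for
$v$ as for $\vmin$, and the Schubert variety of the dual group opposite to
$\vmin$ is smooth at $v$. The proof rests on an injection between two sets of
weighted galleries, obtained from equivariant cohomology.

We also show that $\sigma(u,v,w)$ is nonzero for every $v\geqslant\vmin$,
determine its exact denominator, and prove the conjecture of Bump and Chetard on
the polynomials $\Theta(x,y,w)$.
\end{abstract}
\maketitle

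\section{Introduction}

The formula of Gindikin and Karpelevich, proved over nonarchimedean fields by
Langlands~\cite{Langlands}, evaluates an intertwining integral on the spherical
vector as a product over roots. Since the work of Casselman~\cite{Casselman} one
has also wanted to know these integrals on the other Iwahori fixed vectors, where
a product formula holds only some of the time. In this paper we determine when it
holds for the matrix coefficients of Bump and Chetard~\cite{BC}.

Let $G$ be a split reductive group over a nonarchimedean local field with residue
cardinality $q$. Let $\hat G\supseteq\hat B\supseteq\hat T$ be the complex dual
group with a Borel subgroup and a maximal torus, $\Phi^+$ its positive roots, and
$W$ the Weyl group, with longest element $w_0$. Each $\z\in\hat T$ gives an
unramified principal series representation $V_\z$, and each $v\in W$ gives an
intertwining operator $\mathcal{A}_v:V_\z\to V_{v\z}$. The Iwahori fixed vectors
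in $V_\z$ and in its contragredient have standard bases $\phi^\z_x$ and
$\hat\phi^\z_x$ indexed by $W$, with
$\langle\phi^\z_x,\hat\phi^\z_y\rangle=q^{\ell(x)}\delta_{x,y}$. Following
\cite{BC} we put
\[
\sigma(u,v,w)=\langle\mathcal{A}_v\psi^\z_u,\hat\psi^{v\z}_w\rangle,\qquad
\psi^\z_u=\sum_{x\geqslant u}\phi^\z_x,\qquad
\hat\psi^\z_w=\sum_{y\leqslant w}\hat\phi^\z_y,
\]
where $\leqslant$ is the Bruhat order.

The case $w=1$ is well understood. Here $\sigma(u,v,1)$ is the coefficient
$m_{u,v}$ of Bump and Nakasuji~\cite{BN1,BN2}. For $u\leqslant v$ let
\[ S(u,v)=\{\alpha\in\Phi^+\mid u\leqslant vr_\alpha<v\}, \]
where $r_\alpha$ is the reflection in $\alpha$. Let $X^u$ be the closure of
$\hat B^-u\hat B/\hat B$ in the flag variety $X=\hat G/\hat B$, and identify $W$
with the set of $\hat T$-fixed points of $X$. Aluffi, Mihalcea, Sch\"urmann and
Su \cite[Theorem~1.3]{AMSS} proved that
\begin{equation}
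\label{amss}
m_{u,v}=\prod_{\alpha\in S(u,v)}\frac{1-q^{-1}\z^\alpha}{1-\z^\alpha}
\quad\text{if and only if}\quad\text{$X^u$ is smooth at $v$.}
\end{equation}
This had been conjectured by Bump and Nakasuji in the simply-laced case, and by
Naruse in general; see also \cite{NN}.

For general $w$, Bump and Chetard found an element $\vmin=\vmin(u,w)$ such that
$\sigma(u,v,w)=0$ unless $v\geqslant\vmin$. It is the least element of the set
$\{t^{-1}x\mid t\leqslant w,\ x\geqslant u\}$. Their main theorem evaluates
$\sigma_0(u,w)=\sigma(u,\vmin,w)$:
\begin{equation}
\label{bcmain}
\sigma_0(u,w)=q^{-\ell(\vmin)}\sum_{x\in[u,w\vmin]}q^{\ell(x)}.
\end{equation}
They call a triple $(u,v,w)$ with $v\geqslant\vmin$ \textit{of GK type} if
\begin{equation}
\label{gk}
\sigma(u,v,w)=\sigma_0(u,w)\prod_{\alpha\in S(\vmin,v)}
\frac{1-q^{-1}\z^\alpha}{1-\z^\alpha},
\end{equation}
and their Problem~1 is to find all such triples. They counted them by computer
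for $\GL(3)$, $\Sp(4)$ and $\GL(4)$. We know of no later work on the problem.
Here is its solution.

\begin{theorem}
\label{main}
Let $u,w\in W$ and $v\geqslant\vmin=\vmin(u,w)$. The triple $(u,v,w)$ is of GK
type if and only if both of the following conditions hold.
\begin{enumerate}
\item[(a)] The number of $t\leqslant w$ such that $tv\geqslant u$ equals the
cardinality of $[u,w\vmin]$.
\item[(b)] The Schubert variety $X^{\vmin}$ is smooth at $v$.
\end{enumerate}
More precisely, \textup{(a)} and \textup{(b)} imply \eqref{gk} with $q$ an
indeterminate, and they follow if \eqref{gk} holds identically in $\z$ for a
single real $q>1$.
\end{theorem}

Both conditions hold when $v=\vmin$, so the theorem extends (\ref{bcmain}) to the
largest possible set of $v$. If $w=1$ or $u=w_0$, then (a) is automatic. If
$u\leqslant w$, then $\vmin=1$ and (b) is automatic. Let
$Q_{x,y}=P_{w_0y,w_0x}$ denote the inverse Kazhdan--Lusztig polynomial
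\cite{KL}. Condition (b) implies $Q_{\vmin,v}=1$, and for simply-laced groups the
two are equivalent by a theorem of Peterson~\cite{CK}.

Behind Theorem~\ref{main} is an inequality valid for all triples.

\begin{theorem}
\label{inequality}
Let $v\geqslant\vmin$. If $q>1$ is real and $q^{-1}<\z^\alpha<1$ for all
$\alpha\in\Phi^+$, then
\begin{equation}
\label{ineq}
\sigma(u,v,w)\geqslant\sigma_0(u,w)\,m_{\vmin,v}.
\end{equation}
If equality holds at one such point $(q,\z)$, then it holds identically and
\textup{(a)} is true. Conversely, if \textup{(a)} is true and $Q_{\vmin,v}=1$,
then equality holds identically.
\end{theorem}

It is shown in \cite[Theorem~7]{BC}, using \cite{AMSS}, that
$\sigma(u,v,w)\prod_{\alpha\in S(\vmin,v)}(1-\z^\alpha)$ is holomorphic on
$\hat T$. The nonvanishing of $\sigma(u,v,w)$ for $v>\vmin$ is used there in
describing the examples, but is not proved. Both statements are sharp.

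\begin{theorem}
\label{poles}
Fix a real $q>1$. Then $\sigma(u,v,w)$ is a nonzero function of $\z$ if and only
if $v\geqslant\vmin$, and it is a nonzero constant only if $v=\vmin$. For
$v\geqslant\vmin$, no factor can be omitted from the denominator
$\prod_{\alpha\in S(\vmin,v)}(1-\z^\alpha)$.
\end{theorem}

Bump and Chetard express $\sigma$ in terms of polynomials $\Theta(x,y,w)$, whose
definition we recall in (\ref{thetadef}). They conjectured
\cite[Conjecture~1]{BC} that these are powers of $q$ under a Kazhdan--Lusztig
hypothesis. This follows quickly from a positivity theorem of Dyer and
Lehrer~\cite{DL}, and we can give the exponent.

\begin{theorem}
\label{theta}
Suppose that $t=xy^{-1}\leqslant w$ and $P_{t,w}=1$. Then $\Theta(x,y,w)=q^c$,
where
\[
c=\tfrac12\bigl(\ell(x)+\ell(y)+\ell(t)\bigr)
+\#\{\alpha\in\Phi^+\mid r_\alpha y<y,\ t<tr_\alpha\leqslant w\}.
\]
\end{theorem}

Let us compare Theorem~\ref{main} with the computer data of \cite{BC} in rank
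two. Condition (a) always holds if $u$ or $w$ is $1$ or $w_0$, so we exclude
these cases. Up to interchanging the simple reflections we may assume $ws_1<w$.
Then the number of $t\leqslant w$ with $tv\geqslant u$ depends only on the coset
$\{v,s_1v\}$. The tables list its values on the cosets in order of length, for
$\GL(3)$ on the left and $\Sp(4)$ on the right.
\[
\begin{array}{c|c|c}
\{\ell(w),\ell(w_0u)\}&us_1<u&us_2<u\\\hline
\{1,1\}&0,0,2&0,1,1\\
\{1,2\}&1,1,2&0,2,2\\
\{2,2\}&2,2,4&2,3,3
\end{array}
\qquad
\begin{array}{c|c|c}
\{\ell(w),\ell(w_0u)\}&us_1<u&us_2<u\\\hline
\{1,1\}&0,0,1,1&0,0,0,2\\
\{1,2\}&0,0,2,2&0,1,1,2\\
\{1,3\}&1,1,2,2&0,2,2,2\\
\{2,2\}&1,1,3,3&0,2,2,4\\
\{2,3\}&2,2,4,4&2,3,3,4\\
\{3,3\}&4,4,5,5&4,4,4,6
\end{array}
\]
Condition (a) fails where a value exceeds the first nonzero one in its list. Such
a value accounts for four triples, or for eight if the two lengths differ. For
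$\GL(3)$ all Schubert varieties are smooth, and we obtain exactly the $20$
exceptional triples listed in \cite{BC}. For $\Sp(4)$, condition (a) fails for
$88$ of the $401$ triples. Condition (b) fails when $\vmin$ is a certain simple
reflection $s$ and $v$ is $ss's$ or $w_0$, with $s'$ the other simple reflection.
This removes $8$ more triples: two with $w=1$, two with $u=w_0$, and four from
the list $0,2,2,2$. There remain $305$, which is the number found in \cite{BC}.

The main difficulty is that (a) concerns only the value $q=1$. It does not by
itself force equality in (\ref{ineq}), as an example in Section~\ref{sec:props}
shows. We write $\sigma-\sigma_0m_{\vmin,v}$ as a combination of polynomials
$\Delta(q)$, each comparing two sets of weighted galleries. We then construct an
injection from the first set to the second that never lowers the weight. Under
(a) it is a bijection, so $\Delta(q)$ has the sign of $q-1$ or vanishes. Under
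(b) there is a duality that replaces $q$ by $q^{-1}$ and gives the opposite sign.

Several of the tools are borrowed. The galleries are a form of Deodhar's
subexpressions~\cite{Deodhar}. Lemma~\ref{monotone} is a rearrangement argument
like that of Kleitman~\cite{Kleitman}, and (\ref{ineq}) is similar in spirit to
the censoring inequality of Peres and Winkler~\cite{PW}. Degrees of generators in
equivariant cohomology are compared through determinants by Brion~\cite{Brion},
and matchings are extracted from nonzero minors by Bj\"orner and
Ekedahl~\cite{BE}. The use of Kumar's criterion to deduce smoothness from a
product formula is due to Naruse and to \cite{AMSS}.

\section{The Bruhat order and galleries\label{sec:bruhat}}

From now on we fix $u,w\in W$ and abbreviate $v_0=\vmin(u,w)$,
$\sigma_0=\sigma_0(u,w)$ and $N=\ell(w_0)$. For $y\in W$ let
\[ I(y)=\{t\leqslant w\mid ty\geqslant u\},\qquad n(y)=|I(y)|. \]

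\begin{proposition}[Bump and Chetard]
\label{bcfacts}
\textup{(i)} The element $v_0$ is the least element of the set of all $t^{-1}x$
with $t\leqslant w$ and $x\geqslant u$.

\smallskip\noindent
\textup{(ii)} The map $t\mapsto tv_0$ is a bijection from $I(v_0)$ to $[u,wv_0]$,
and $\ell(tv_0)=\ell(t)+\ell(v_0)$ for $t\in I(v_0)$.
\end{proposition}

\begin{proof}
For (i) see \cite[Theorem~2 and Proposition~4]{BC}, and for (ii) see
\cite[Proposition~12]{BC}.
\end{proof}

Thus $n(y)=0$ unless $y\geqslant v_0$, condition (a) says that $n(v)=n(v_0)$, and
(\ref{bcmain}) reads
\begin{equation}
\label{sigmazero}
\sigma_0=\sum_{t\in I(v_0)}q^{\ell(t)}.
\end{equation}

\begin{lemma}
\label{monotone}
If $y\leqslant y'$ then $n(y)\leqslant n(y')$.
\end{lemma}

\begin{proof}
We may assume that $y'=ry$, where $r=r_\alpha$ and $\alpha$, $y^{-1}\alpha$ are
positive roots. Divide $W$ into pairs $\{t,tr\}$ with $t<tr$, that is, with
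$t\alpha>0$. The positive root $t\alpha$ is sent by $(ty)^{-1}$ to a positive
root, so $ty<r_{t\alpha}ty=try$. Write $[P]$ for $1$ or $0$ according as $P$ is
true or false. The contribution of the pair $\{t,tr\}$ to $n(ry)-n(y)$ is
\[
\bigl([t\leqslant w]-[tr\leqslant w]\bigr)
\bigl([try\geqslant u]-[ty\geqslant u]\bigr),
\]
and both factors are nonnegative.
\end{proof}

Let $\s=(s_1,\ldots,s_k)$ be a word in the simple reflections, not necessarily
reduced. Here the subscripts indicate position in the word, and $\alpha_j$ will
be the simple root belonging to $s_j$. A \textit{gallery} of type $\s$ is a
sequence $\x=(x_0,\ldots,x_k)$ in $W$ with $x_j\in\{x_{j-1},x_{j-1}s_j\}$. Its
\textit{weight} is
\[ \wt(\x)=\ell(x_0)+\#\{1\leqslant j\leqslant k\mid x_js_j<x_j\}. \]
Let $\Gamma_\s(u,w)$ be the set of galleries with $x_0\leqslant w$ and
$x_k\geqslant u$. We define polynomials in $q$ by
\begin{equation}
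\label{deltadef}
\Pi_\s(u,w)=\sum_{\x\in\Gamma_\s(u,w)}q^{\wt(\x)},\qquad
\Delta_\s(u,w)=\Pi_\s(u,w)-\sigma_0\,\Pi_\s(v_0,1).
\end{equation}
The value of $\Delta_\s(u,w)$ at a number $q$ will be written $\Delta_\s(q)$.

\begin{lemma}
\label{atone}
Let $v\geqslant v_0$. If $n(v)=n(v_0)$, then $\Delta_\s(1)=0$ for every subword
$\s$ of a reduced word for $v$. Conversely, if $\Delta_\s(1)=0$ for a reduced
word $\s$ for $v$, then $n(v)=n(v_0)$.
\end{lemma}

\begin{proof}
Every gallery is uniquely of the form $(ty_0,\ldots,ty_k)$, where $\y$ is a
gallery with $y_0=1$. It lies in $\Gamma_\s(u,w)$ exactly when $t\in I(y_k)$.
Hence
\[ \Delta_\s(1)=\sum_{\y\in\Gamma_\s(v_0,1)}\bigl(n(y_k)-n(v_0)\bigr). \]
In this sum $v_0\leqslant y_k\leqslant v$, so by Lemma~\ref{monotone} each term
lies between $0$ and $n(v)-n(v_0)$. If $\s$ is a reduced word for $v$, then
$y_k=v$ occurs.
\end{proof}

A bar will denote the substitution $q\mapsto q^{-1}$. Let
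$\s^*=(s_k,\ldots,s_1)$, and put
\[ u^\vee=w_0w,\qquad w^\vee=w_0u. \]

\begin{lemma}
\label{reversal}
We have $\vmin(u^\vee,w^\vee)=v_0^{-1}$, and
\[
\overline{\sigma_0(u^\vee,w^\vee)}=q^{\ell(v_0)-N}\sigma_0,\qquad
\Pi_\s(u,w)=q^{N+k}\,\overline{\Pi_{\s^*}(u^\vee,w^\vee)}.
\]
\end{lemma}

\begin{proof}
Left multiplication by $w_0$ reverses the Bruhat order. So the set in
Proposition~\ref{bcfacts}(i) for $(u^\vee,w^\vee)$ consists of the elements
$(w_0x)^{-1}w_0t=(t^{-1}x)^{-1}$ with $t\leqslant w$ and $x\geqslant u$, and its
least element is $v_0^{-1}$. The set playing the role of $I(v_0)$ is
$w_0I(v_0)v_0$. Since $\ell(w_0tv_0)=N-\ell(v_0)-\ell(t)$ for $t\in I(v_0)$, the
first formula follows from (\ref{sigmazero}).

The map $\x\mapsto\x^\vee=(w_0x_k,\ldots,w_0x_0)$ is a bijection from
$\Gamma_\s(u,w)$ to $\Gamma_{\s^*}(u^\vee,w^\vee)$. Summing
$\ell(x_j)-\ell(x_{j-1})=[x_js_j<x_j]-[x_{j-1}s_j<x_{j-1}]$ over $j$ gives
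\[ \wt(\x)=\ell(x_k)+\#\{j\mid x_{j-1}s_j<x_{j-1}\}. \]
On the other hand
$\wt(\x^\vee)=N-\ell(x_k)+\#\{j\mid x_{j-1}s_j>x_{j-1}\}$. Hence
$\wt(\x)+\wt(\x^\vee)=N+k$.
\end{proof}

\section{Intertwining integrals and the Hecke algebra\label{sec:hecke}}

Let $\mathcal{H}$ be the Hecke algebra of $W$, with basis $T_x$ and quadratic
relations $T_s^2=(q-1)T_s+q$. Let $h\mapsto h^*$ be the antiautomorphism with
$T_x^*=T_{x^{-1}}$. The symmetric bilinear form defined by
$(T_x,T_y)=q^{\ell(x)}\delta_{x,y}$ satisfies $(ah,b)=(a,bh^*)$ and
$(a^*,b^*)=(a,b)$. Put
\[ \psi_u=\sum_{x\geqslant u}T_x,\qquad\xi_w=\sum_{t\leqslant w}T_t. \]
The functional $\Lambda_w$ of \cite{BC} is $h\mapsto(h,\xi_w)$, and by definition
\begin{equation}
\label{thetadef}
\Theta(x,y,w)=(T_xT_{y^{-1}},\xi_w).
\end{equation}

Following Rogawski~\cite{Rogawski}, one identifies the Iwahori fixed vectors in
$V_\z$ with $\mathcal{H}$. As in the computations of \cite{BN1,BN2,BC}, the basis
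is labelled so that $\phi^\z_x$ corresponds to $T_x$. The operator
$\mathcal{A}_v$ becomes right multiplication by an element $\mu_\z(v)$, so that
$\sigma(u,v,w)=(\psi_u\mu_\z(v),\xi_w)$; see \cite[Theorem~5]{BC}. Let
$\s=(s_1,\ldots,s_k)$ be a reduced word for $v$. The roots
\[ \gamma_j=s_k\cdots s_{j+1}(\alpha_j),\qquad 1\leqslant j\leqslant k, \]
are the positive roots that $v$ makes negative. By \cite[Section~2]{BN2} we have
$\mu_\z(v)=\rho_k\cdots\rho_1$, where
\begin{equation}
\label{rho}
\rho_j=q^{-1}T_{s_j}+(1-q^{-1})\frac{\z^{\gamma_j}}{1-\z^{\gamma_j}}
=q^{-1}(1+T_{s_j})+\frac{\z^{\gamma_j}-q^{-1}}{1-\z^{\gamma_j}}.
\end{equation}
Therefore
\begin{equation}
\label{sigmahecke}
\sigma(u,v,w)=(\xi_w\,\rho_1\cdots\rho_k,\psi_u).
\end{equation}
This formula gives $\sigma$ a meaning when $q$ is an indeterminate or any nonzero
number.

For any word $\s$ let $h_\s=(1+T_{s_1})\cdots(1+T_{s_k})$. The next lemma is
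essentially Deodhar's formula~\cite{Deodhar}.

\begin{lemma}
\label{galleryformula}
We have $\Pi_\s(u,w)=(\xi_wh_\s,\psi_u)$.
\end{lemma}

\begin{proof}
Let $\tilde T_x=q^{-\ell(x)}T_x$. If $\{x,xs\}=\{x_-,x_+\}$ with $x_-<x_+$, then
$\tilde T_x(1+T_s)=\tilde T_{x_-}+q\tilde T_{x_+}$. Now use
$\xi_w=\sum_{t\leqslant w}q^{\ell(t)}\tilde T_t$ and
$(\tilde T_x,\psi_u)=[x\geqslant u]$.
\end{proof}

For $A\subseteq\{1,\ldots,k\}$ let $\s_A$ be the corresponding subword of $\s$.

\begin{proposition}
\label{expansion}
If $\s$ is a reduced word for $v$, then
\[
\sigma(u,v,w)-\sigma_0\,m_{v_0,v}=\sum_{A\subseteq\{1,\ldots,k\}}
q^{-|A|}\,\Delta_{\s_A}(u,w)\prod_{j\notin A}
\frac{\z^{\gamma_j}-q^{-1}}{1-\z^{\gamma_j}}.
\]
\end{proposition}

\begin{proof}
Expand (\ref{sigmahecke}) using the second form of (\ref{rho}), and apply
Lemma~\ref{galleryformula}. Do the same for $m_{v_0,v}=\sigma(v_0,v,1)$, and
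subtract.
\end{proof}

We will need two facts about Kazhdan--Lusztig polynomials. The bar extends to a
ring involution of $\mathcal{H}$ with $\overline{T_x}=T_{x^{-1}}^{-1}$, and by
\cite{KL} the element
\[ C_x=\sum_{t\leqslant x}P_{t,x}T_t\qquad\text{satisfies}\qquad
\overline{C_x}=q^{-\ell(x)}C_x. \]
Second, if $t\leqslant t'\leqslant x$ and $P_{t,x}=1$, then $P_{t',x}=1$. This
follows from the monotonicity theorem of Irving~\cite{Irving}; see also
\cite{BM}.

\begin{proposition}
\label{duality}
Suppose that $v\geqslant v_0$ and $Q_{v_0,v}=1$. Let $\s$ be a subword, of length
$k$, of a reduced word for $v$. Then
\[ \Delta_\s(u,w)=q^{N+k}\,\overline{\Delta_{\s^*}(u^\vee,w^\vee)}. \]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi_\s(v_0,1)=(h_\s,\psi_{v_0})$. Applying $*$ to both arguments shows
that $\Pi_{\s^*}(v_0^{-1},1)=\Pi$. So Lemma~\ref{reversal} gives
\[
q^{N+k}\,\overline{\Delta_{\s^*}(u^\vee,w^\vee)}
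=\Pi_\s(u,w)-\sigma_0\,q^{k+\ell(v_0)}\,\overline\Pi,
\]
and we must prove that $q^{k+\ell(v_0)}\overline\Pi=\Pi$.

By Lemma~\ref{reversal} for the pair $(v_0,1)$, we have
$\Pi=q^{N+k}\overline{(\xi_{w_0v_0}h_{\s^*},T_{w_0})}$. If
$(T_th_{\s^*},T_{w_0})\neq0$, then a gallery of type $\s^*$ leads from $t$ to
$w_0$, so $t=w_0y$ for some $y\leqslant v$. If also $t\leqslant w_0v_0$, then
$P_{t,w_0v_0}=1$, because $t\geqslant w_0v$ and $P_{w_0v,w_0v_0}=1$. We may
therefore replace $\xi_{w_0v_0}$ by $C_{w_0v_0}$. Thus $\Pi=q^k\overline a$,
where $a$ is the coefficient of $T_{w_0}$ in $h=C_{w_0v_0}h_{\s^*}$.

Since $\overline{1+T_s}=q^{-1}(1+T_s)$, we have
$\overline h=q^{\ell(v_0)-N-k}h$. Also $\overline{T_x}$ is $q^{-\ell(x)}T_x$ plus
lower terms, so the coefficient of $T_{w_0}$ in $\overline h$ is
$q^{-N}\overline a$. Hence $\overline a=q^{\ell(v_0)-k}a$. It follows that
$q^{k+\ell(v_0)}\overline\Pi=q^{\ell(v_0)}a=q^k\overline a=\Pi$.
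\end{proof}

\section{Schubert classes and an injection of galleries\label{sec:injection}}

We use $\hat T$-equivariant cohomology with rational coefficients, and divide all
degrees by two. Then $\mathcal{S}=\HT(\mathrm{pt})$ is a polynomial ring in which
the roots have degree one. Suppose that a projective $\hat T$-variety has a
paving by $\hat T$-stable affine cells. The following facts are standard
\cite{AF,GKM}. Its equivariant cohomology is a free graded $\mathcal{S}$-module,
with one generator of degree $d$ for each cell of dimension $d$. Restriction to
the fixed points is injective, and restriction to a closed union of cells is
surjective. The K\"unneth formula holds over $\mathcal{S}$ for a product of two
such varieties.

Let $\zeta^x\in\HT(X)$ be the class of $X^x$. It has degree $\ell(x)$, and we
write $\zeta^x(y)\in\mathcal{S}$ for its value at the fixed point $y$. Let
$X_y$ be the closure of $\hat By\hat B/\hat B$. The classes $\zeta^x$ with
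$x\leqslant y$ restrict to a basis of $\HT(X_y)$, and the others restrict to
zero.

The values $\zeta^x(y)$ are given by the formula of Andersen, Jantzen and
Soergel~\cite{AJS} and Billey~\cite{Billey}. Consider the $\mathcal{S}$-algebra
with basis $D_x$ $(x\in W)$ in which $D_aD_b=D_{ab}$ if
$\ell(ab)=\ell(a)+\ell(b)$, and $D_aD_b=0$ otherwise. If $y=s_1\cdots s_k$ is
reduced and $\beta_j=s_1\cdots s_{j-1}(\alpha_j)$, then
\begin{equation}
\label{billey}
\mathcal{B}(y):=\sum_{x\in W}\zeta^x(y)D_x
=(1+\beta_1D_{s_1})\cdots(1+\beta_kD_{s_k}).
\end{equation}
In particular $\zeta^x(y)\neq0$ if and only if $x\leqslant y$. We need the
following well-known consequence.

\begin{lemma}
\label{coproduct}
For $x,t,y\in W$,
\[
t^{-1}\bigl(\zeta^x(ty)\bigr)=
\sum_{\substack{x=ab\\\ell(x)=\ell(a)+\ell(b)}}
(-1)^{\ell(a)}\zeta^{a^{-1}}(t^{-1})\,\zeta^b(y).
\]
\end{lemma}

\begin{proof}
If $s=r_\alpha$ is simple and $ys>y$, then
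$\mathcal{B}(ys)=\mathcal{B}(y)(1+y(\alpha)D_s)$. Since
$(1+\beta D_s)(1-\beta D_s)=1$, the same identity holds when $ys<y$. Letting $W$
act on the coefficients, we deduce that
$\mathcal{B}(y_1y_2)=\mathcal{B}(y_1)\cdot y_1\mathcal{B}(y_2)$ for all
$y_1,y_2$. Taking $y_1=t^{-1}$ and $y_2=ty$ gives
$t^{-1}\mathcal{B}(ty)=\mathcal{B}(t^{-1})^{-1}\mathcal{B}(y)$. Inverting
(\ref{billey}) factor by factor shows that
$\mathcal{B}(t^{-1})^{-1}=\sum_a(-1)^{\ell(a)}\zeta^{a^{-1}}(t^{-1})D_a$. Now
compare the coefficients of $D_x$.
\end{proof}

The next result is the main step of the paper. It has no smoothness hypothesis.

\begin{proposition}
\label{injection}
For every word $\s$ there is an injection
\[ \iota:I(v_0)\times\Gamma_\s(v_0,1)\longrightarrow\Gamma_\s(u,w) \]
such that $\wt(\iota(t,\y))\geqslant\ell(t)+\wt(\y)$ for all $(t,\y)$.
\end{proposition}

\begin{proof}
We will realize the two sets as bases of free graded modules, and construct a map
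of full rank between these modules.

For $p=g\hat B$ and $p'=g'\hat B$ in $X$, let $\pos(p,p')$ be the element
$x\in W$ such that $g^{-1}g'\in\hat Bx\hat B$. Let $Y$ be the Bott--Samelson
variety of sequences $(p_0,\ldots,p_k)$ in $X$ with $p_0=\hat B$ and
$\pos(p_{j-1},p_j)\in\{1,s_j\}$. Let $\pi:Y\to X$ be the map to $p_k$, and put
\[ Z=X_{w^{-1}}\times Y. \]
A point $(p;p_0,\ldots,p_k)$ of $Z$ determines a gallery $x_j=\pos(p,p_j)$ with
$x_0\leqslant w$. Let $Z_\x$ be the set of points giving the gallery $\x$.

On $Z_\x$ the point $p$ ranges over a Schubert cell of dimension $\ell(x_0)$.
Given $p$ and $p_{j-1}$, the candidates for $p_j$ form a projective line. At one
point of this line $\pos(p,p_j)$ is the smaller of $x_{j-1}$ and $x_{j-1}s_j$,
and on the remaining affine line it is the larger. So $Z_\x$ is an iterated
affine line bundle over a Schubert cell, and hence an affine space of dimension
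$\wt(\x)$. The condition $\pos(p,p_j)\leqslant x$ is closed, so the $Z_\x$,
ordered by $\sum_j\ell(x_j)$, pave $Z$. The cells with $x_k\not\geqslant u$ form
a closed subset $Z'$. The fixed points of $Z$ are the pairs $(t^{-1},\y)$, where
$t\leqslant w$ and $\y$ is a gallery with $y_0=1$. Such a point lies in the cell
of the gallery $(ty_0,\ldots,ty_k)$.

Let $M$ be the kernel of $\HT(Z)\to\HT(Z')$. It is the ideal of classes that
vanish at every fixed point $(t^{-1},\y)$ with $ty_k\not\geqslant u$. As the
kernel of a surjection of free graded modules, $M$ is free, and it has a basis
indexed by the $\x\in\Gamma_\s(u,w)$, with degrees $\wt(\x)$. The same
construction for the pair $(v_0,1)$ gives the ideal $M_0\subseteq\HT(Y)$ of
classes that vanish at every $\y$ with $y_k\not\geqslant v_0$. It has a basis
indexed by the $\y\in\Gamma_\s(v_0,1)$, with degrees $\wt(\y)$.

By the K\"unneth formula, each $f\in\HT(Z)$ is uniquely of the form
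\[ f=\sum_{t\leqslant w}\zeta^{t^{-1}}\otimes f_t,\qquad f_t\in\HT(Y). \]
Suppose that $f\in M$, and let $\y$ be a fixed point of $Y$ with
$y_k\not\geqslant v_0$. By Proposition~\ref{bcfacts}(i) we have
$ty_k\not\geqslant u$ for all $t\leqslant w$. So $f$ restricts to zero on
$X_{w^{-1}}\times\{\y\}$, and $f_t(\y)=0$ for all $t$. Thus every $f_t$ lies in
$M_0$, and we have an $\mathcal{S}$-linear map
\[
\Psi:M\longrightarrow\bigoplus_{t\in I(v_0)}M_0,\qquad
\Psi(f)=(f_t)_{t\in I(v_0)}.
\]

We claim that the rank of $\Psi$ equals the rank of its target. For
$x\geqslant u$ let
\[
\Xi_x=\sum_{\substack{x=ab\\\ell(x)=\ell(a)+\ell(b)}}
(-1)^{\ell(a)}\zeta^{a^{-1}}\otimes\pi^*\zeta^b\in\HT(Z).
\]
By Lemma~\ref{coproduct} its value at $(t^{-1},\y)$ is $t^{-1}(\zeta^x(ty_k))$,
which is zero unless $ty_k\geqslant x$. Hence $\Xi_x\in M$, and we may define
\[
\Psi':\bigoplus_{t'\in I(v_0)}M_0\longrightarrow M,\qquad
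\Psi'\bigl((g_{t'})\bigr)=\sum_{t'\in I(v_0)}\Xi_{t'v_0}\cdot(1\otimes g_{t'}).
\]
Put $x=t'v_0$. The $(t,t')$ block of $\Psi\Psi'$ is multiplication by
$(-1)^{\ell(t)}\pi^*\zeta^{t^{-1}x}$ if $\ell(t)+\ell(t^{-1}x)=\ell(x)$, and is
zero otherwise. By Proposition~\ref{bcfacts} we have $t^{-1}x\geqslant v_0$ and
$\ell(x)=\ell(t')+\ell(v_0)$. So a nonzero block has $\ell(t)\leqslant\ell(t')$,
with equality only if $t^{-1}x=v_0$, that is, $t=t'$. Therefore $\Psi\Psi'$ is
block triangular, and its diagonal blocks are multiplication by
$\pm\pi^*\zeta^{v_0}$. This multiplication is injective on $M_0$, because an
element of $M_0$ is determined by its values at the $\y$ with
$y_k\geqslant v_0$, and there $\zeta^{v_0}(y_k)\neq0$. So $\Psi\Psi'$ is
injective, which proves the claim.

Now write $\Psi$ as a matrix in the homogeneous bases above. Its rows are indexed
by $I(v_0)\times\Gamma_\s(v_0,1)$ and its columns by $\Gamma_\s(u,w)$. The entry
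in row $(t,\y)$ and column $\x$ is a homogeneous polynomial of degree
$\wt(\x)-\ell(t)-\wt(\y)$, so it is zero if this number is negative. By the
claim, some minor using all the rows is nonzero. A nonzero term in the expansion
of this minor assigns distinct columns to the rows, and this assignment is the
required injection.
\end{proof}

\begin{proposition}
\label{signs}
Let $\s$ be any word.

\smallskip\noindent
\textup{(i)} If $q>1$ then $\Delta_\s(q)\geqslant0$. If equality holds for one
$q>1$, then $\Delta_\s(u,w)$ is the zero polynomial.

\smallskip\noindent
\textup{(ii)} If $\Delta_\s(1)=0$, then $\Delta_\s(q)\leqslant0$ for $0<q<1$.
\end{proposition}

\begin{proof}
By (\ref{sigmazero}), (\ref{deltadef}) and Proposition~\ref{injection},
\[
\Delta_\s(q)=\sum_{(t,\y)}\bigl(q^{\wt(\iota(t,\y))}-q^{\ell(t)+\wt(\y)}\bigr)
+\sum_{\x\notin\operatorname{im}\iota}q^{\wt(\x)}.
\]
For $q>1$ all terms are nonnegative, and they all vanish only if $\iota$ is a
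bijection preserving weights. If $\Delta_\s(1)=0$ the second sum is empty, and
the terms of the first are nonpositive for $0<q<1$.
\end{proof}

\section{Properties of $\sigma$ and $\Theta$\label{sec:props}}

\begin{proof}[Proof of Theorem~\ref{inequality}]
Let $\s$ be a reduced word for $v$. In the stated range, every $\Delta_{\s_A}$ in
Proposition~\ref{expansion} has a strictly positive coefficient. So (\ref{ineq})
follows from Proposition~\ref{signs}(i). If equality holds at one point, then
every $\Delta_{\s_A}$ vanishes at that value of $q$, and hence identically. Then
(\ref{ineq}) is an identity, and (a) follows from Lemma~\ref{atone}.

Conversely assume that (a) holds and $Q_{v_0,v}=1$. Fix $A$, and write
$\Delta=\Delta_{\s_A}(u,w)$ and $\Delta^\vee=\Delta_{(\s_A)^*}(u^\vee,w^\vee)$.
By Lemma~\ref{atone} we have $\Delta(1)=0$, and so $\Delta^\vee(1)=0$ by
Proposition~\ref{duality}. Apply Proposition~\ref{signs}(i) to $\Delta$, and
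Proposition~\ref{signs}(ii) to $\Delta^\vee$. For $q>1$ we obtain
\[ 0\leqslant\Delta(q)=q^{N+|A|}\Delta^\vee(q^{-1})\leqslant0. \]
Thus $\Delta=0$ for every $A$, and Proposition~\ref{expansion} gives
$\sigma(u,v,w)=\sigma_0m_{v_0,v}$.
\end{proof}

The hypothesis $Q_{v_0,v}=1$ cannot be dropped. For $\GL(4)$, with the usual
numbering of the simple reflections, take $u=w_0$, $w=s_2s_1s_3s_2$ and
$v=s_2w_0$. Then (a) holds and $\sigma_0=q^4$. When all $\z^\alpha$ with
$\alpha\in\Phi^+$ tend to $0$, the function $m_{v_0,v}$ tends to $1$, while
$\sigma(u,v,w)$ tends to $q^{-5}\Theta(w_0,v,w)=q^4+q^3-q^2$.

Next we study $\sigma$ near $\z=1$. Let $v\geqslant v_0$, let $\s$ and $\gamma_j$
be as in (\ref{rho}), and put
\[
d=\ell(v)-\ell(v_0),\qquad
E=\frac{\zeta^{v_0^{-1}}(v^{-1})}{\gamma_1\cdots\gamma_k}.
\]
This $E$ is a nonzero rational function on the Lie algebra of $\hat T$.

\begin{proposition}
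\label{leading}
Let $\lambda$ be a regular element of the Lie algebra of $\hat T$, and let
$\z=\exp(-\varepsilon\lambda)$. Then
\[
\lim_{\varepsilon\to0}\varepsilon^d\sigma(u,v,w)
=(1-q^{-1})^d\,\sigma_0\,E(\lambda).
\]
\end{proposition}

\begin{proof}
Every $T_x$ occurring in $T_tT_y$ has $x=ty'$ for some $y'\leqslant y$. By
Proposition~\ref{bcfacts} it follows that $(\xi_wT_y,\psi_u)=0$ unless
$y\geqslant v_0$, and that $(\xi_wT_{v_0},\psi_u)=q^{\ell(v_0)}\sigma_0$.
Expanding (\ref{sigmahecke}) by the first form of (\ref{rho}) gives
\[
\sigma(u,v,w)=\sum_Aq^{-|A|}(\xi_wT_A,\psi_u)
\prod_{j\notin A}\frac{(1-q^{-1})\z^{\gamma_j}}{1-\z^{\gamma_j}},
\]
where $T_A$ is the ordered product of the $T_{s_j}$ with $j\in A$. A term is zero
unless either $|A|>\ell(v_0)$ or $\s_A$ is a reduced word for $v_0$. Each factor
of the product is asymptotic to $(1-q^{-1})/(\varepsilon\gamma_j(\lambda))$, so
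the terms with $|A|>\ell(v_0)$ do not contribute to the limit. The limit is
therefore
\[ (1-q^{-1})^d\sigma_0\sum_A\prod_{j\notin A}\gamma_j(\lambda)^{-1}, \]
summed over the $A$ for which $\s_A$ is a reduced word for $v_0$. By
(\ref{billey}) for the reduced word $\s^*$ of $v^{-1}$, this sum is $E(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poles}]
We know that $\sigma(u,v,w)=0$ unless $v\geqslant v_0$. For $v\geqslant v_0$,
Proposition~\ref{leading} shows that it is nonzero, and that it is unbounded near
$\z=1$ if $v>v_0$.

Let $\alpha\in S(v_0,v)$, and let $S'=S(v_0,v)\setminus\{\alpha\}$. Suppose that
$\sigma(u,v,w)\prod_{\beta\in S'}(1-\z^\beta)$ were holomorphic at $\z=1$. By
Proposition~\ref{leading}, the lowest homogeneous term of its Taylor series in
$\lambda$ would be a nonzero multiple of $E\prod_{\beta\in S'}\beta$, which would
thus be a polynomial. Since $\alpha$ is one of the $\gamma_j$, it would divide
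$\zeta^{v_0^{-1}}(v^{-1})$. We show that it does not.

Put $y=vr_\alpha$, so that $y\geqslant v_0$ and $y\alpha>0$. The fixed points
$v^{-1}$ and $y^{-1}=r_\alpha v^{-1}$ are joined by a $\hat T$-stable curve with
weight $\pm\alpha$, so
\[ \zeta^{v_0^{-1}}(v^{-1})\equiv\zeta^{v_0^{-1}}(y^{-1})\pmod\alpha. \]
By (\ref{billey}) the right side is a nonempty sum of products of positive roots
$\beta$ with $y\beta<0$. Let $\lambda_1$ be real, regular and dominant, and let
$\lambda_2=-y^{-1}\lambda_1$. All these $\beta$ are positive at both $\lambda_1$
and $\lambda_2$, while $\alpha(\lambda_1)>0>\alpha(\lambda_2)$. So at some point
of the segment from $\lambda_1$ to $\lambda_2$ the root $\alpha$ vanishes and
$\zeta^{v_0^{-1}}(y^{-1})$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theta}]
Every $T_{t'}$ occurring in $T_xT_{y^{-1}}$ has $t'\geqslant t$, by
\cite[Proposition~9]{BC}. Since $P_{t',w}=1$ for all $t'\in[t,w]$, we may replace
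$\xi_w$ by $C_w$ in (\ref{thetadef}). Thus
\[ \Theta(x,y,w)=(T_x,C_wT_y). \]
Dyer and Lehrer~\cite{DL} proved that for a finite Weyl group the coefficients of
$C_wT_y$ in the basis $T_x$ have nonnegative integer coefficients as polynomials
in $q$. So the same is true of $\Theta(x,y,w)$. Its value at $q=1$ is $1$, and
hence it equals $q^c$, where $c$ is its derivative at $q=1$.

To compute $c$, take a reduced word $y^{-1}=s_1\cdots s_k$. The roots
$\gamma_j=s_k\cdots s_{j+1}(\alpha_j)$ are the positive roots $\alpha$ with
$r_\alpha y<y$. Put $x_j=xs_1\cdots s_j$ and $A=\{j\mid x_j<x_{j-1}\}$. Since
$x_j\alpha_j=t\gamma_j$, we have $j\in A$ if and only if $t<tr_{\gamma_j}$. Also
$\ell(t)=\ell(x)+\ell(y)-2|A|$. Omitting $s_j$ from $xs_1\cdots s_k$ gives
$tr_{\gamma_j}$, so multiplying out yields
\[
T_xT_{y^{-1}}\equiv q^{|A|}T_t+(q-1)\sum_{j\in A}T_{tr_{\gamma_j}}
\pmod{(q-1)^2}.
\]
Pairing with $\xi_w$ and differentiating, we obtain
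$c=|A|+\ell(t)+\#\{j\in A\mid tr_{\gamma_j}\leqslant w\}$, which is the stated
value.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We recall the criterion of Kumar~\cite{Kumar}, in the form used in \cite{AMSS};
see also \cite[Chapter~18]{AF}. If $x\leqslant y$, then $X^x$ is smooth at $y$ if
and only if $\zeta^x(y)$ is the product of the positive roots $\beta$ such that
$x\not\leqslant r_\beta y$.

The variety $X^x$ is smooth at $y$ if and only if $X^{x^{-1}}$ is smooth at
$y^{-1}$. Indeed, the Chevalley anti-involution of $\hat G$ induces inversion on
$W$ and carries $\hat B^-x\hat B$ to $\hat B^-x^{-1}\hat B$. This also reconciles
(\ref{amss}) with the statement in \cite{AMSS}, where reflections are written on
the left. Applying the criterion with $x=v_0^{-1}$ and $y=v^{-1}$, we find that
\begin{equation}
\label{kumar}
\text{$X^{v_0}$ is smooth at $v$}\quad\text{if and only if}\quad
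E=\prod_{\alpha\in S(v_0,v)}\alpha^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a) and (b). Then $Q_{v_0,v}=1$, so Theorem~\ref{inequality} gives
$\sigma(u,v,w)=\sigma_0m_{v_0,v}$ identically in $q$ and $\z$. By (b) and
(\ref{amss}), this is (\ref{gk}).

Conversely, suppose that (\ref{gk}) holds for one real $q>1$ and all $\z$, and
write $S=S(v_0,v)$. With $\z=\exp(-\varepsilon\lambda)$, the right side of
(\ref{gk}) is asymptotic to
\[ \varepsilon^{-|S|}(1-q^{-1})^{|S|}\,\sigma_0\prod_{\alpha\in S}\alpha(\lambda)^{-1}. \]
Since $\sigma_0>0$ and $E\neq0$, comparison with Proposition~\ref{leading} shows
that $|S|=d$ and $E=\prod_{\alpha\in S}\alpha^{-1}$. By (\ref{kumar}), condition
(b) holds. Now (\ref{amss}) shows that the right side of (\ref{gk}) is
$\sigma_0m_{v_0,v}$. Take $\lambda$ real, regular and dominant, and
$\varepsilon>0$ small. Then $q^{-1}<\z^\alpha<1$ for all $\alpha\in\Phi^+$, and
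equality holds in (\ref{ineq}) at this point. By Theorem~\ref{inequality},
condition (a) holds.
\end{proof}

\begin{corollary}
If $(u,v,w)$ is of GK type, then so is $(u,y,w)$ for every $y\in[\vmin,v]$, and
so is $(w_0w,v^{-1},w_0u)$.
\end{corollary}

\begin{proof}
Condition (a) passes from $v$ to $y$ by Lemma~\ref{monotone}. Condition (b) does
so because the singular locus of $X^{v_0}$ is closed and $\hat B^-$-stable, and
$v\in X^y$. For the last triple the minimal element is $v_0^{-1}$ by
Lemma~\ref{reversal}, so (b) is unchanged. For every $y\in W$, the map
$t\mapsto w_0ty$ is a bijection from $I(y)$ to the set of $t'\leqslant w_0u$ with
$t'y^{-1}\geqslant w_0w$. Taking $y=v$ and $y=v_0$ shows that (a) is unchanged.
\end{proof}

\end{document}
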